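\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title[Sharp inequalities without conformal invariance]{Uniqueness and
stability in sharp integral inequalities for harmonic functions without
conformal invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximizers of the Hang--Wang--Yan inequality for Poisson integrals of
$L^p$ functions have been classified for two values of $p$. We prove that they
are unique up to symmetries and nondegenerate for each $1<p<\infty$ in all
sufficiently high dimensions, for $4/3\le p\le2$ in dimension three, and near
the two known exponents in every dimension $n\ge3$. We also obtain the
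asymptotic value of the sharp constant, a remainder term and a Liouville type
theorem.
\end{abstract}
\maketitle

\section{Introduction}

Extending a two dimensional theorem of Carleman \cite{C}, Hang, Wang and Yan
\cite{HWY} showed that conformal metrics of nonpositive scalar curvature on a
ball obey the Euclidean isoperimetric inequality. On the upper halfspace their
result is one member of a family of inequalities. Let $n\ge3$, let $\omega_n$
be the volume of the unit ball of $\R^n$, and for $x\in\R^n_+$,
$\xi\in\R^{n-1}=\partial\R^n_+$ put
\[
P(x,\xi)=\frac{2}{n\omega_n}\frac{x_n}{|x-\xi|^n},\quad
Pf=\int_{\R^{n-1}}P(\cdot,\xi)f(\xi)\,d\xi,\quad
Tg=\int_{\R^n_+}P(x,\cdot)g(x)\,dx.
\]
Throughout, $1<p<\infty$, $p'=\frac p{p-1}$ and $q=\frac{np}{n-1}$. Let
$c_{n,p}$ be the best constant in
\begin{equation}\label{ineq}
\|Pf\|_{L^q(\R^n_+)}\le c_{n,p}\|f\|_{L^p(\R^{n-1})}.
\end{equation}
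This inequality and its Euler--Lagrange equation
\begin{equation}\label{EL}
f^{p-1}=T\big((Pf)^{q-1}\big)
\end{equation}
are invariant under
$f\mapsto f^{\lambda,\zeta}=\lambda^{-\frac{n-1}p}f(\frac{\cdot-\zeta}\lambda)$.
By a \emph{critical function} we mean a nonzero nonnegative solution
$f\in L^p$ of \eqref{EL}. A \emph{ground state} is a critical function giving
equality in \eqref{ineq}. We will use the following results
\cite[Theorems 3.1, 4.1, 5.1, 6.1]{HWY}, which hold for all $p$.
\begin{itemize}
\item[(H1)] A maximizing sequence of unit norm has a subsequence which
converges in $L^p$ after translations and dilations. Every maximizer is a
multiple of a ground state.
\item[(H2)] Every critical function is smooth, positive, and strictly radially
decreasing about some point.
\end{itemize}

For two exponents the maximizers were found in \cite{HWY}. Up to symmetries
they are $(1+|\xi|^2)^{-\frac{n-2}2}$ for $p=\frac{2(n-1)}{n-2}$, which is the
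isoperimetric case, and $(1+|\xi|^2)^{-\frac n2}$ for $p=\frac{2(n-1)}n$. Both
cases rest on conformal invariance. So do the extensions to other kernels by
Chen \cite{Ch} and Gluck \cite{Gl}, and the stability theorems of Frank,
Peteranderl and Read \cite{FPR} and of Yang and Zhang \cite{YZ}. To our
knowledge, uniqueness of the maximizer of \eqref{ineq} has not been known for
any other $p$.

A ground state $f$ is \emph{nondegenerate} if the solutions
$h\in L^2(f^{p-2}d\xi)$ of
\begin{equation}\label{lin}
(p-1)f^{p-2}h=(q-1)T\big((Pf)^{q-2}Ph\big)
\end{equation}
are spanned by $\partial_1f,\dots,\partial_{n-1}f$ and
$\xi\cdot\nabla f+\frac{n-1}pf$. Let $\U_n$ be the set of $p$ for which there
is a nondegenerate ground state $f$ such that equality in \eqref{ineq} holds
only for the functions $af^{\lambda,\zeta}$, $a\in\R$. Our main result is the
following (see Theorems \ref{thm4}, \ref{thm5} and \ref{thm6}).

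\begin{theorem}\label{main}\
\begin{itemize}
\item For every compact $I\subset(1,\infty)$ there is $n_0(I)$ such that
$I\subset\U_n$ for all $n\ge n_0(I)$.
\item $[\frac43,2]\subset\U_3$.
\item For every $n\ge3$ the set $\U_n$ is open and contains $\frac{2(n-1)}n$
and $\frac{2(n-1)}{n-2}$.
\end{itemize}
\end{theorem}

The proof of the first assertion also determines the sharp constant
asymptotically (see Theorem \ref{thm3}).

\begin{theorem}\label{const}
As $n\to\infty$, locally uniformly in $p\in(1,\infty)$,
\begin{equation}\label{asym}
c_{n,p}^{-np}=(1+o(1))\,\frac{\sqrt{pp'}}2\,e^{-pp'/4}\,
(p-1)^{\frac{n-1}2}\,n^n\omega_n.
\end{equation}
\end{theorem}

At the two exponents treated in \cite{HWY} the left side equals $n^n\omega_n$
and $(n-2)^{n-1}n\omega_n$, in agreement with \eqref{asym}. In an explicit
range we can classify all critical functions (see Theorem \ref{thm5}).

\begin{theorem}\label{liou}
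Assume that
\begin{equation}\label{range}
n=3\ \text{ and }\ 2\le q\le3,\qquad\text{or}\qquad
n\ge4\ \text{ and }\ 2\le q\le2+\frac1{2n^2}.
\end{equation}
Then any two critical functions differ by a translation and a dilation.
\end{theorem}

For all the exponents in Theorem \ref{main} the sharp inequality has a
remainder term (see Section \ref{sec6}). For $p=\frac{2(n-1)}{n-2}$ this is
contained in \cite{FPR}, where the power is shown to be optimal.

\begin{theorem}\label{stab}
Let $p\in\U_n$ and let $f$ be a ground state. There is $c=c(n,p)>0$ such that,
whenever $\|h\|_{L^p}=1$,
\[
c_{n,p}-\|Ph\|_{L^q}\ge
c\inf_{a,\lambda,\zeta}\|h-af^{\lambda,\zeta}\|_{L^p}^{\max\{2,p\}}.
\]
\end{theorem}

We expect that $\U_n=(1,\infty)$ in every dimension, but we do not prove this,
and our $n_0(I)$ is not explicit. For Riesz potentials of order at least two,
uniqueness for all exponents was recently obtained by Lu \cite{Lu} from total
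positivity of the radial kernel. Here $Pf$ depends on two variables even for
radial $f$, and $TP$ is a Riesz potential of order one, so we argue differently.

In Section \ref{sec2} we attach a hypercontractive Markov operator to a ground
state, and compare two ground states with constants independent of $n$. In
Section \ref{sec3} we show that as $n\to\infty$ the problem tends to the
logarithmic Sobolev inequality on the line. Limits of this kind occur in
\cite{Be} for high dimensional spheres and in \cite{WZ} for scalar field
equations. In Section \ref{sec4} uniqueness is deduced from nondegeneracy of
the limit, a familiar scheme (see e.g.\ \cite{FV}). In Section \ref{sec5} we
prove Theorem \ref{liou} by means of a weighted analogue of the monotonicity
formula of Frank, Lenzmann and Silvestre \cite{FLS}. Section \ref{sec6} treats
openness and stability.

\section{Basic estimates for ground states}\label{sec2}

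Let $f$ be a ground state and $u=Pf$. By \eqref{EL},
$\int f^p=\int u^q=m$, where $m=c_{n,p}^{-np}$. Define probability measures
$d\mu=f^pd\xi/m$, $d\nu=u^qdx/m$ and
\[
A\phi=\frac{P(f\phi)}u,\quad A^*\psi=\frac{T(u^{q-1}\psi)}{f^{p-1}},\quad
M=A^*A,\quad \kappa=\frac{p-1}{q-1}=\Big(1+\frac{p'}{n-1}\Big)^{-1}.
\]
The operators $A$ and $A^*$ are adjoint and positive, and they fix the
constants. Hence they are contractions on every $L^s$. Moreover
$\int\phi M\psi\,d\mu=\int\phi(\xi)\psi(\zeta)\,d\Pi$ for the probability measure
\begin{equation}\label{Pi}
d\Pi=m^{-1}f(\xi)P(x,\xi)u(x)^{q-2}P(x,\zeta)f(\zeta)\,d\xi\,dx\,d\zeta.
\end{equation}
Inequality \eqref{ineq} says $\|A\phi\|_{L^q(\nu)}\le\|\phi\|_{L^p(\mu)}$, and
\eqref{lin} says that $h/f$ belongs to $\N=\ker(M-\kappa)\subset L^2(\mu)$.
In this section $C(p)$ and $c(p)$ are positive constants independent of $n$
and locally uniform in $p$.

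\begin{proposition}\label{p21}\
\begin{itemize}
\item[(a)] $A:L^s(\mu)\to L^t(\nu)$ is a contraction if $(\frac1s,\frac1t)$
lies in the triangle with vertices $(0,0)$, $(1,1)$, $(\frac1p,\frac1q)$.
\item[(b)] $M$ is compact on $L^2(\mu)$, and $0\le M\le\kappa$ on functions of
mean zero.
\item[(c)] If $0\le\phi\in L^2(\mu)$ and $\kappa\phi\le M\phi$, then
$\phi\in L^s(\mu)$ for all $s<\infty$ and
$\|\phi\|_{L^4(\mu)}\le C(p)\|\phi\|_{L^2(\mu)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is Riesz--Thorin interpolation. By dominated convergence $A$ is
compact from $L^\infty$ to $L^1$, hence by truncation from $L^2$ to $L^1$. It
is also bounded from $L^2$ to some $L^t$ with $t>2$, so it is compact from
$L^2$ to $L^2$. Expanding $\|1+aA\phi\|_q\le\|1+a\phi\|_p$ to second order in
$a$, for bounded $\phi$ of mean zero, completes (b).

In (c) we have $\phi\le\kappa^{-j}M^j\phi$ for all $j$, and (a) gives the first
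claim. Since $\frac1p-\frac1q=\frac1{np}$, one application of $M$ lowers
$\frac1s$ by at least $\frac1{4np}$ when $2\le s\le4$. Thus $M^j:L^2\to L^4$ is
a contraction for $j=\lceil np\rceil$, and then $\kappa^{-j}\le e^{3pp'}$.
\end{proof}

\begin{proposition}\label{p22}
Let $f_1\ne f_2$ be ground states, $\ell=p\log(f_2/f_1)$,
$\bar\mu=\max\{\mu_1,\mu_2\}$ and $\delta=\|\ell\|_{L^2(\bar\mu)}$. Then
$\delta<\infty$ and
\begin{gather}
\|\ell\|_{L^4(\bar\mu)}\le C(p)\delta,\qquad
\bar\mu\{|\ell|\ge\delta/2\}\ge c(p),\label{d1}\\
\|e^\ell-1-\ell\|_{L^1(\mu_1)}\le\delta^2,\qquad
\|(M_1-\kappa)\ell\|_{L^1(\mu_1)}\le(1-\kappa)\delta^2.\label{d2}
\end{gather}
\end{proposition}

\begin{proof}
The quotient $\chi=f_2/f_1$ solves $\chi^{p-1}=A_1^*(A_1\chi)^{q-1}$. With
$b=\min\{1,q-1\}$, Jensen's inequality gives $\chi^{\kappa b}\ge M_1\chi^b$.
Let $S_t=\{\chi^b<e^{-t}\}$. For $t\ge1$ it follows that
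$S_{2t/\kappa}\subset\{M_11_{S_t}>\frac12\}$, whence
$\mu_1(S_{2t/\kappa})\le2^q\mu_1(S_t)^{q/p}$. Starting from a large $t_0$ we
get $\mu_1(S_{(2/\kappa)^jt_0})\le\exp(-(q/p)^j)$. Therefore
$\ell_-\in L^2(\mu_1)$, and by symmetry $\ell_+\in L^2(\mu_2)$. Since
$\bar\mu=\mu_1$ on $\{\ell\le0\}$ and $\bar\mu=\mu_2$ on $\{\ell\ge0\}$, this
means $\delta<\infty$.

Jensen's inequality now gives $\kappa\ell\ge M_1\ell$, so
$\kappa\ell_-\le M_1\ell_-$. Likewise $\kappa\ell_+\le M_2\ell_+$.
Proposition \ref{p21}(c) yields the first bound in \eqref{d1}. The second
follows by the Cauchy--Schwarz inequality, as $\bar\mu$ has mass at most $2$.
Finally $0\le e^\ell-1-\ell\le\ell^2\max\{1,e^\ell\}$. Because
$\int e^\ell d\mu_1=1$, the nonnegative function $\kappa\ell-M_1\ell$ has
integral $(1-\kappa)\int(e^\ell-1-\ell)\,d\mu_1$. This proves \eqref{d2}.
\end{proof}

Call a ground state \emph{normalized} if it is radial about the origin and
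$\mu(B_1)=\frac12$, where $B_1$ is the unit ball of $\R^{n-1}$. For such $f$
put $\phi_0=\xi\cdot\nabla\log f+\frac{n-1}p$ and $\phi_i=\partial_i\log f$.

\begin{proposition}\label{p23}
The functions $\phi_0,\dots,\phi_{n-1}$ belong to $\N$. Every element of $\N$
orthogonal to $\phi_1,\dots,\phi_{n-1}$ is radial.
\end{proposition}

\begin{proof}
Apply Proposition \ref{p22} with $f_1=f$ and $f_2=f^{e^{-s},0}$ or
$f_2=f(\cdot+se_i)$. As $s\to0$, $\ell/s\to p\phi_i$ locally uniformly and the
measures $\bar\mu$ are tight, so the second bound in \eqref{d1} forces
$\delta=O(s)$. Then $\ell/s$ is bounded in $L^4(\mu)$ and converges in
$L^2(\mu)$, and \eqref{d2} shows $\phi_i\in\N$.

Let $e$ be a unit vector and $\xi^e$ the reflection of $\xi$ in $e^\perp$. We
have $P(x,\xi)>P(x,\xi^e)$ when $x\cdot e>0$ and $\xi\cdot e>0$. So on
functions odd under this reflection $M$ acts by a strictly positive kernel on
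$\{\xi\cdot e>0\}$. If $0\ne\phi\in\N$ is odd, Proposition \ref{p21}(b) applied
to $|\phi|\operatorname{sgn}(\xi\cdot e)$ shows that $\phi$ has a strict sign
on that halfspace. Then $\phi$ is not orthogonal to $e\cdot\nabla\log f$.
Hence an element of $\N$ orthogonal to $\phi_1,\dots,\phi_{n-1}$ has zero odd
part for every $e$.
\end{proof}

Since $p\phi_0f^p=\operatorname{div}(\xi f^p)$, we have
$\int_{B_1}\phi_0\,d\mu>0$. Thus $f$ is nondegenerate if and only if no nonzero
radial $\phi\in\N$ satisfies $\int_{B_1}\phi\,d\mu=0$.

\begin{proposition}\label{p24}
Let $p_j\to p\in(1,\infty)$ and $p_j\notin\U_{n_j}$. Assume that the total
variation diameter of the set of measures $\mu$ of normalized ground states
for $(n_j,p_j)$ tends to zero. Then there are normalized ground states $f_j$
and radial functions $\psi_j$ with
\begin{equation}\label{bad}
\begin{gathered}
\|\psi_j\|_{L^2(\mu_j)}\to1,\quad \|\psi_j\|_{L^4(\mu_j)}\le C,\quad
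\int\psi_j\,d\mu_j\to0,\quad\int_{B_1}\psi_j\,d\mu_j\to0,\\
\|(M_j-\kappa_j)\psi_j\|_{L^1(\mu_j)}=o(1-\kappa_j).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
If a normalized ground state is degenerate, take a radial unit vector
$\psi_j\in\N$ with zero integral over $B_1$, and apply Proposition
\ref{p21}(c) to $|\psi_j|$. Otherwise there are two distinct normalized ground
states, and we take $\psi_j=\ell/\delta$. Since
$|\mu_1-\mu_2|=(1-e^{-|\ell|})\bar\mu$, \eqref{d1} gives $\delta\to0$ and
$\int\psi_j^2\,d(\bar\mu-\mu_1)\to0$. The remaining claims follow from
\eqref{d2}, because $e^\ell-1$ has zero $\mu_1$-integral over $B_1$ and over
$\R^{n-1}$.
\end{proof}

\section{Ground states and sharp constants in high dimensions}\label{sec3}

In this section and the next we work along a sequence with $n\to\infty$ and
$p$ convergent in $(1,\infty)$. We suppress the index, and in limiting
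expressions $p$ denotes the limit. Constants $C,c$ are uniform along the
sequence. Put $\gamma=\frac{n-1}p$ and $\varepsilon=\sqrt{pp'/(4n)}$.

For $0<\operatorname{Re}z<n-1$ write $P(|\xi|^{-z})=|x|^{-z}\Theta_z(\theta)$,
where $\sin\theta=x_n/|x|$, and let
\[
H=\int_0^{\pi/2}\Theta_\gamma^q\cos^{n-2}\theta\,d\theta.
\]
We regard $\theta$ as a random variable with density
$H^{-1}\Theta_\gamma^q\cos^{n-2}\theta$. Given $\theta$, fix a unit vector $x$
at that angle, choose $\xi$ with density
$P(x,\xi)|\xi|^{-\gamma}/\Theta_\gamma(\theta)$, and set $X=\log|\xi|$. Then
\begin{equation}\label{mgf}
\E[e^{zX}|\theta]=\Theta_{\gamma-z}(\theta)/\Theta_\gamma(\theta).
\end{equation}
Let $Z=(X-\E[X|\theta])/\varepsilon$, and let $Z'$ be a copy of $Z$ which is
conditionally independent given $\theta$. Define $Kv(y)=\E v(y+Z'-Z)$ for
functions on $\R$. Its Fourier multiplier is
$\widehat K(\tau)=\E\big|\E[e^{i\tau Z}|\theta]\big|^2$.

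\begin{proposition}\label{p31}
The variables $n\theta$ are tight, and
\begin{gather}
H=\frac1{n\sqrt{p-1}}\Big(1+\frac{1+pp'/4}n+O(n^{-2})\Big),\label{H}\\
n\E Z^2\to p',\qquad n^2\E Z^4\le C,\qquad
\widehat K(\tau)\le(1+c\tau^2/n)^{-1/2}.\label{Z}
\end{gather}
\end{proposition}

\begin{proof}
Harmonicity gives $\Theta_z''-(n-2)\tan\theta\,\Theta_z'=z(n-2-z)\Theta_z$.
Hence $\Psi_z=\Theta_z\cos^{(n-2)/2}\theta$ satisfies $\Psi_z(0)=1$,
$\Psi_z(\frac\pi2)=0$ and
\[
\Psi_z''=\Big(k_z^2+\tfrac{(n-2)(n-4)}4\tan^2\theta\Big)\Psi_z,\qquad
k_z^2=z(n-2-z)-\tfrac{n-2}2.
\]
Let $z/n$ stay in a compact subset of $(0,1)$, so that $k_z\asymp n$. Then
\begin{equation}\label{Psi}
0\le e^{-k_z\theta}-\Psi_z\le Cn^{-2}e^{-k_z\theta/2}.
\end{equation}
Indeed, the lower bound is the maximum principle. The upper bound is clear for
$\theta\ge\frac\pi4$. On $[0,\frac\pi4]$ it follows by comparison, since
$-\partial_\theta^2+k_z^2$ applied to the difference is at most
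$Cn^2\theta^2e^{-k_z\theta}\le Ce^{-k_z\theta/2}$. Also $\Theta_z$ decreases,
because $\cos^{n-2}\theta\,\Theta_z'$ increases and vanishes at $\frac\pi2$.
Together with \eqref{Psi} for small $\theta$, this gives
$\Theta_z\le e^{-cn\theta}$ on $[0,\frac\pi2]$.

So the range $\theta>n^{-1/2}$ contributes $O(e^{-c\sqrt n})$ to $H$. On the
rest the integrand is
$\Psi_\gamma^q\,(1+\frac{(n-2)(q-2)}4\theta^2+O(n^2\theta^4))$. By \eqref{Psi},
\[
H=\frac1{qk_\gamma}\Big(1+\frac{(n-2)(q-2)}{2q^2k_\gamma^2}+O(n^{-2})\Big),
\]
and $q^2k_\gamma^2=n^2(p-1)-n(p+p^2/2)+O(1)$ gives \eqref{H}.

The density of $n\theta$ converges to the exponential density with mean
$(p-1)^{-1/2}$. For small fixed $a$, \eqref{mgf} gives
$\E e^{anX}\le H^{-1}\int\Theta_{\gamma-an}\,d\theta\le C$, so
$n^2\E Z^4\le C$. At $n\theta=s$,
\[
\log\E[e^{anX}|\theta]\to s(pp')^{-1/2}-s\sqrt{(1/p-a)(1/p'+a)}.
\]
Thus the conditional variance of $nX$ tends to $s(pp')^{3/2}/4$. Uniform
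integrability now yields $n\E Z^2\to p'$.

Finally write $\tau=\varepsilon b$. For $|b|\le an$ with $a>0$ small, Taylor's
formula and the moment bounds give $\widehat K(\tau)\le1-c\tau^2/n$. For all
$b$ we have $\operatorname{Re}k_{\gamma-ib}^2=k_\gamma^2+b^2$. Kato's
inequality and the maximum principle give
$|\Psi_{\gamma-ib}|\le\exp(-\theta(k_\gamma^2+b^2)^{1/2})$, and so
\[
\widehat K(\tau)\le\E\Big|\frac{\Theta_{\gamma-ib}}{\Theta_\gamma}\Big|
\le H^{-1}\int_0^{\pi/2}e^{-\theta\sqrt{k_\gamma^2+b^2}}\,
\Theta_\gamma^{q-1}d\theta.
\]
The right side decreases in $|b|$, is at most $Cn/|b|$, and has a limit less
than $1$ at $|b|=an$. This proves the last bound in \eqref{Z}.
\end{proof}

We record two consequences, in the spirit of \cite{BBM}.
\begin{itemize}
\item[(K1)] If $v_n$ is bounded in $L^2(\R)$ and
$n\E\int|v_n(y+Z)-v_n(y+Z')|^2dy\le C$, then a subsequence converges in
$L^2_{loc}$ to a function in $H^1(\R)$. Indeed, \eqref{Z} gives
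$\int\min\{\tau^2,n\}|\hat v_n|^2d\tau\le C$.
\item[(K2)] By Skorokhod's theorem we may assume, along a subsequence, that
$(n\theta,n\E[Z^2|\theta],\sqrt nZ,\sqrt nZ')$ converges almost surely. The
limits $z,z'$ of the last two entries satisfy $\E z^2=p'$ and
$\E(z-z')^2=2p'$. If $v_n\to v$ boundedly in $L^2_{loc}$, then almost surely
\begin{gather*}
\sqrt n\big(v_n(\cdot+Z)-v_n(\cdot+Z')\big)\to(z-z')v',\\
\sqrt n\big(v_n(\cdot+Z)-\E[v_n(\cdot+Z')|\theta]\big)\to zv'
\end{gather*}
as distributions. To see this, move the shifts to the test function and use
Taylor's formula and $\E[Z'|\theta]=0$.
\end{itemize}

Write a radial function $f\ge0$ as
\[
f(\xi)=(H|\xi|)^{-\gamma}F(\varepsilon^{-1}\log|\xi|),
\]
and put $U(y,\theta)=\E[F(y+Z)|\theta]$. Then
$Pf=(H|x|)^{-\gamma}\Theta_\gamma U$ with
$\varepsilon y=\log|x|+\E[X|\theta]$. Since $\gamma q=n$,
\begin{equation}\label{red}
\int f^p=D\int_\R F^p,\qquad\int(Pf)^q=D\,\E\int_\R U^q,\qquad
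D=\varepsilon H^{1-n}|S^{n-2}|.
\end{equation}
For a radial ground state, $F$ is continuous and vanishes at $\pm\infty$ by
(H2). Varying \eqref{red} turns \eqref{EL} into
\begin{equation}\label{EL1}
F(y)^{p-1}=\E\,U(y-Z,\theta)^{q-1}.
\end{equation}

\begin{theorem}\label{thm3}
For any choice of normalized ground states, $F^p\to e^{1-y^2/2}$ locally
uniformly and in $L^1(\R)$. Consequently \eqref{asym} holds.
\end{theorem}

\begin{proof}
It suffices to prove convergence along a subsequence.

\emph{Step 1: the mass.} Let $F_0=e^{-y^2/(2p)}$, with corresponding function
$U_0$. A Gaussian integration gives
$\E\int F_0^{q-1}U_0=\E e^{-\frac{q-1}{2pq}Z^2}\int F_0^q$. By the inequalities
of H\"older and Jensen,
\[
\E\int U_0^q\ge e^{-\frac{q-1}{2p}\E Z^2}\sqrt{2\pi(1-1/n)}.
\]
Since $F$ is a maximizer and $\int F^p=\E\int U^q$,
\begin{equation}\label{mass}
\int F^p\le\Big(\int F_0^p\Big)^n\Big(\E\int U_0^q\Big)^{1-n}
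\le e\sqrt{2\pi}+o(1).
\end{equation}

\emph{Step 2: the supremum.} Let $b_-=\min\{1,q-1\}$ and
$b_+=\max\{1,q-1\}$, so $b_+\le p$ for large $n$. By \eqref{EL1} and Jensen's
inequality, $(KF^{b_-})^{1/b_-}\le F^\kappa\le(KF^{b_+})^{1/b_+}$. Hence
$S=\max F\ge1$. Iterating, with Jensen's inequality again on the left, we get
\begin{equation}\label{iter}
(K^jF^{b_-})^{\kappa^{-j}/b_-}\le F\le S^{j(1-\kappa)}(K^jF^{b_+})^{1/b_+}.
\end{equation}
By \eqref{Z}, for $j\ge2$ the operator $K^j$ is convolution with a centered
probability density which is bounded by $C\sqrt{n/j}$ and has variance at most
$Cj/n$. Take $j=\lfloor\frac1{2(1-\kappa)}\rfloor\asymp n$. Then
$S^{1/2}\le\sup(K^jF^p)^{1/p}\le C$ by \eqref{mass}.

\emph{Step 3: compactness.} Translate $F$ for the moment so that $F(0)=S$. Let
$\beta(a,b)=a^q-b^q-qb^{q-1}(a-b)$. By homogeneity
$\beta(a,b)\ge c(a^{q/2}-b^{q/2})^2$. Also
\begin{equation}\label{def}
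\E\int\beta(F(y+Z),U)\,dy=\int(F^q-F^p)\le(S^{q-p}-1)\int F^p\le\frac Cn.
\end{equation}
So (K1) applies, and $F^{q/2}\to g\in H^1(\R)$ in $L^2_{loc}$. Put
$F_\infty=g^{2/p}$, a bounded continuous function. Use \eqref{iter} with
$j=\lfloor an\rfloor$. For fixed $a>0$ the densities are bounded and tight, so
$F$ may be replaced by $F_\infty$ under $K^j$ with a locally uniform error
$o(1)$. As $a\to0$, their variances tend to $0$, while $\kappa^{-j}$ and
$S^{j(1-\kappa)}$ are $1+O(a)$. Therefore $F\to F_\infty$ locally uniformly,
and $g(0)\ge1$. In the setting of (K2), almost surely $U\to F_\infty$ locally
uniformly as well.

\emph{Step 4: the limit.} Let $\eta\in C_c^\infty(\R)$, $0\le\eta\le1$.
Multiply \eqref{EL1} by $\eta F$. Since
$a^q-ab^{q-1}=\beta(a,b)+(q-1)b^{q-1}(a-b)$ and $\E[F(y+Z)|\theta]=U$,
\begin{align*}
\int\eta(F^q-F^p)&=\E\int\eta(y+Z)\,\beta(F(y+Z),U)\,dy\\
&\quad+(q-1)\E\int(\eta(y+Z)-\eta(y))\,U^{q-1}(F(y+Z)-U)\,dy.
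\end{align*}
We have $b^{q-1}|a-b|\le|a^{q/2}-b^{q/2}|(a^{q/2}+b^{q/2})$, and
$\int U^qdy\le\int F^q\le C$ for each $\theta$. By \eqref{Z}, \eqref{def} and
the Cauchy--Schwarz inequality, the last term is at most $C\|\eta'\|_\infty/n$
in absolute value. On compact subsets of $\{g>0\}$, almost surely,
\[
\beta(F(y+Z),U)=\big(\tfrac{p(p-1)}2F_\infty^{p-2}+o(1)\big)(F(y+Z)-U)^2.
\]
By (K2), weak lower semicontinuity and Fatou's lemma, the lower limit of $n$
times the first term is at least
\[
\frac{p(p-1)}2\,p'\int_{\{g>0\}}\eta F_\infty^{p-2}(F_\infty')^2
=2\int\eta(g')^2.
\]
Since $n(F^q-F^p)\to g^2\log g^2$ locally uniformly, letting $\eta\uparrow1$
with $\|\eta'\|_\infty\to0$ gives $2\int(g')^2\le\int g^2\log g^2$.

The logarithmic Sobolev inequality \cite{Gr} states that
\[
\int g^2\log g^2+\|g\|_2^2\log\frac{e\sqrt{2\pi}}{\|g\|_2^2}\le2\int(g')^2,
\]
and by \cite{Ca} equality holds only if $g^2$ is a multiple of
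$e^{-(y-y_0)^2/2}$. Hence $\|g\|_2^2\ge e\sqrt{2\pi}$. The reverse inequality
follows from \eqref{mass}. So equality holds, $g^2=e^{1-(y-y_0)^2/2}$, and
$F^p\to g^2$ in $L^1$ by Scheff\'e's lemma. Before the translation $F^p$ had
median $0$, which gives the stated limit.

Finally $c_{n,p}^{-np}=D\int F^p$. Inserting \eqref{H} and
$|S^{n-2}|=(1+o(1))\sqrt{n/(2\pi)}\,n\omega_n$ gives \eqref{asym}.
\end{proof}

\section{The uniqueness of maximizing functions in high dimensions}\label{sec4}

We write $\psi^L=\max\{-L,\min\{\psi,L\}\}$ for the truncation of $\psi$.

\begin{theorem}\label{thm4}
If $I\subset(1,\infty)$ is compact, then $I\subset\U_n$ for all large $n$.
\end{theorem}

\begin{proof}
Otherwise there is a sequence as in Section \ref{sec3} with $p\notin\U_n$. By
Theorem \ref{thm3}, Proposition \ref{p24} applies and gives radial functions
$\psi$ satisfying \eqref{bad}. We view them as functions of
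$y=\varepsilon^{-1}\log|\xi|$. In this variable $\mu$ converges in total
variation to the standard Gaussian measure $\sigma$. By \eqref{Pi} and the
change of variables in \eqref{red}, the form $\mathcal E(v)=\int v(v-Mv)d\mu$
on radial functions is
\[
\mathcal E(v)=\frac1{2\int F^p}\,\E\int U^{q-2}F(y+Z)F(y+Z')
\big(v(y+Z)-v(y+Z')\big)^2dy.
\]
Truncation is monotone and $1$-Lipschitz, and $n(1-\kappa)\to p'$. So for
fixed $L$, \eqref{bad} gives
\begin{equation}\label{en}
n\mathcal E(\psi^L)\le n\int\psi^L(\psi-M\psi)\,d\mu\le p'+o(1).
\end{equation}

Outside an event of probability $O(1/n)$ we have $|Z|,|Z'|\le1$ and
$\E[Z^2|\theta]\le\frac12$. In that case the weight $U^{q-2}F(y+Z)F(y+Z')$ is
bounded below on bounded sets of $y$, by Theorem \ref{thm3} and the bound
$F\le C$. Hence (K1) applies to $\eta\psi^L$ for each $\eta\in C_c^\infty(\R)$.
By a diagonal argument and the $L^4$ bound in \eqref{bad}, a subsequence of
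$\psi$ converges almost everywhere to a function $\psi_\infty$ with
\[
\int\psi_\infty^2\,d\sigma=1,\qquad
\int\psi_\infty\,d\sigma=\int_{y<0}\psi_\infty\,d\sigma=0.
\]
In the setting of (K2) the weight almost surely converges locally uniformly to
$e^{1-y^2/2}$. Weak lower semicontinuity and Fatou's lemma give
\[
\liminf n\mathcal E(\psi^L)\ge p'\int|(\psi_\infty^L)'|^2d\sigma.
\]
Comparing with \eqref{en} and letting $L\to\infty$, we find
$\int|\psi_\infty'|^2d\sigma\le1$. This is equality in the Gaussian Poincar\'e
inequality, and expansion in Hermite polynomials shows $\psi_\infty=\pm y$.
That contradicts $\int_{y<0}\psi_\infty\,d\sigma=0$.
\end{proof}

\section{The uniqueness of nonnegative critical functions}\label{sec5}

\begin{theorem}\label{thm5}
Assume \eqref{range}. Then the critical function is unique up to translations
and dilations, and $p\in\U_n$.
\end{theorem}

Note that \eqref{range} implies $p\le2\le q$, and for $n=3$ it means
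$\frac43\le p\le2$. We write $r=|\xi|$, $t=x_n$ and
$\rho=|(x_1,\dots,x_{n-1})|$. For $q=2$ the next proposition is a form of the
monotonicity formula of \cite{FLS} for $(-\Delta)^{1/2}$. To allow a weight
we compare two different extensions of the same boundary function.

\begin{proposition}\label{p51}
Assume \eqref{range}. Let $f\in L^p\cap L^\infty$ be positive and radially
nonincreasing, and let $V=(Pf)^{q-2}$. Let $0\ne h\in L^p$ be smooth and
radial, with $h(0)=h(\infty)=0$ and $\int_0^\infty|h'|\,dr<\infty$. Then
$T(VPh)$ is bounded and
\[
I(h)=\int_0^\infty h'(r)\,T(VPh)(r)\,dr>0.
\]
\end{proposition}

\begin{proof}
Since $P(\cdot,\xi)\in L^1+L^q$, H\"older's inequality and \eqref{ineq} give
\begin{equation}\label{Tb}
\|T(VPh)\|_\infty\le C(\|h\|_p+\|h\|_\infty).
\end{equation}
Put $u=Pf$ and $\alpha=q-2\in[0,1]$. The function $u$ is nonincreasing in
$\rho$. The kernel satisfies $|\nabla_x\log P|\le(n-1)/t$, and
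$Pe^{n\rho^2/(2t^2)}$ is log-convex in $(x_1,\dots,x_{n-1})$. Both properties
pass to $u$. Therefore
\begin{equation}\label{V}
\Delta V\le0,\qquad|\nabla V|\le\frac{\alpha(n-1)}tV,\qquad
0\le-V_\rho\le\frac{\alpha n\rho}{t^2}V.
\end{equation}
Define
\[
w(\rho,t)=\int_0^\rho s^{n-2}P(r^{2-n}h')(s,t)\,ds,\qquad v=Ph-w.
\]
Since $P(r^{2-n}h')$ is harmonic, $w_{tt}+w_{\rho\rho}=\frac{n-2}\rho w_\rho$.
Hence
\begin{equation}\label{v}
\Delta v=v_{tt}+v_{\rho\rho}+\frac{n-2}\rho v_\rho=-\frac{2(n-2)}\rho w_\rho.
\end{equation}

Suppose first that $h\in C_c^\infty(0,\infty)$. Then $v=0$ at $t=0$. As
$r^{2-n}h'$ has zero integral over $\R^{n-1}$, the derivatives of $v$ and $w$
of order $j\le2$ in $(\rho,t)$ are $O((1+|x|)^{-1-j})$. This justifies the
integrations by parts below, in which the measure is $d\rho\,dt$ on
$(0,\infty)^2$. By duality and \eqref{v},
\[
I(h)=\iint V(w+v)w_\rho=-\frac12\iint V_\rho w^2+\frac J{2(n-2)}
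\ge\frac J{2(n-2)},
\]
where
\begin{align*}
J=-\iint\rho Vv\Delta v
&=\iint\rho\big(V|\nabla v|^2+v\nabla V\cdot\nabla v\big)\\
&\quad+\frac{n-3}2\Big(\iint V_\rho v^2+\int_0^\infty(Vv^2)(0,t)\,dt\Big).
\end{align*}
If $n=3$, then $\iint\rho v\nabla V\cdot\nabla v=-\frac12\iint\rho v^2\Delta V$,
and so $J\ge\iint\rho V|\nabla v|^2$. If $n\ge4$, we use
\[
V|\nabla v|^2+v\nabla V\cdot\nabla v
=|\nabla(\sqrt Vv)|^2-\frac{|\nabla V|^2}{4V}v^2,
\]
Hardy's inequality in $t$, and \eqref{V}. They give
\[
J\ge\frac{1-\alpha^2(n-1)^2-2\alpha n(n-3)}4\iint\frac{\rho Vv^2}{t^2},
\]
and the constant is positive for $\alpha\le\frac1{2n^2}$.

For general $h$, cut off near $0$ and $\infty$. The approximations converge in
$L^p\cap L^\infty$, and their derivatives converge in $L^1(dr)$. So $I$
converges by \eqref{Tb}, the functions $v$ converge in $C^1_{loc}$, and both
lower bounds for $I$ persist by Fatou's lemma. If $I(h)\le0$, then $v$ is
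constant. By \eqref{v} we get $P(r^{2-n}h')=0$, and so $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Let $h$ be as in Proposition \ref{p51}, and let $W$ be a smooth nondecreasing
function of $r$ such that $Wh$ is bounded. Then
\begin{equation}\label{W}
\int_0^\infty h'Wh\,dr
=\lim_{R\to\infty}\frac12\Big(W(R)h(R)^2-\int_0^RW'h^2dr\Big)\le0.
\end{equation}
Let $f_0,f_1$ be critical functions. By (H2) we may translate and dilate them
so that both are radial about the origin and $f_0(0)=f_1(0)$. Put $h=f_1-f_0$
and $f_s=f_0+sh$. Subtracting the equations gives
\[
Wh=(q-1)\int_0^1T\big((Pf_s)^{q-2}Ph\big)ds,\qquad
W=(p-1)\int_0^1f_s^{p-2}ds.
\]
Here $W$ is nondecreasing because $p\le2$, and $h'\in L^1(dr)$ because $f_0$
and $f_1$ are monotone. Proposition \ref{p51} and \eqref{W} force $h=0$.

Now let $f$ be the normalized ground state, let $\phi\in\N$ be radial, and put
$h=f\phi\in L^p$. We check that $h$ has the regularity and decay required in
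Proposition \ref{p51}. The function $TG$ is the normal derivative of the
Dirichlet Green potential of $G$. So for $G$ bounded in $L^{q'}$, standard
boundary estimates \cite{GT} show that a local $L^s$ bound on $G$ with $s>n$
gives a local H\"older bound on $TG$, and that on local H\"older spaces $T$
gains one derivative. Similarly $P$ preserves local $L^s$ and H\"older bounds
of functions bounded in $L^p$. By Proposition \ref{p21}(c), $\phi\in L^s(\mu)$
for all $s<\infty$. Bootstrapping in \eqref{lin} shows that $h$ is smooth.

The functions $f_R=f^{1/R,0}$ and $h_R=h^{1/R,0}$ satisfy \eqref{EL} and
\[
\kappa h_R=f_R^{2-p}k_R,\qquad k_R=T\big((Pf_R)^{q-2}Ph_R\big).
\]
Their $L^p$ norms and $\int f_R^p|h_R/f_R|^s$ do not depend on $R$, and
$f_R\le Cr^{-(n-1)/p}$. Thus, locally away from the origin and uniformly in
$R$, $f_R$ is bounded and $h_R$ is bounded in every $L^s$. The estimates above
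then give H\"older bounds for $f_R$ and $k_R$, then for $h_R$ and
$(Pf_R)^{q-2}$ (as $p\le2\le q$), and then a $C^1$ bound for $k_R$. Since
$f_R^{2-p}$ is monotone, we conclude that
\[
\sup_{[R,2R]}|h|+\int_R^{2R}|h'|\,dr\le CR^{-(n-1)/p}.
\]
So $h(\infty)=0$ and $h'\in L^1(dr)$. Subtracting a multiple of $\phi_0$ from
$\phi$, we may assume $h(0)=0$. Then \eqref{lin}, Proposition \ref{p51} and
\eqref{W} with $W=f^{p-2}$ give $h=0$. By Proposition \ref{p23}, $f$ is
nondegenerate.
\end{proof}

\section{Nearby exponents and the stability of the sharp inequality}\label{sec6}

Fix $n\ge3$ and $p\in\U_n$, and let $f$ be the normalized ground state. Let
$\mathcal H$ be $L^2(\mu)$ or its radial subspace. Let $\chi_i$ be finitely
many bounded functions such that no nonzero element of $\N\cap\mathcal H$ is
orthogonal to all of them. By Proposition \ref{p21}(b) there are
$\kappa'<\kappa$ and $C$ with
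\begin{equation}\label{gap}
\|A\psi\|_2^2\le\kappa'\|\psi\|_2^2+C\Big(\int\psi\,d\mu\Big)^2
+C\sum_i\Big(\int\chi_i\psi\,d\mu\Big)^2,\qquad\psi\in\mathcal H.
\end{equation}
The next theorem completes the proof of Theorem \ref{main}.

\begin{theorem}\label{thm6}
The set $\U_n$ is open and contains $\frac{2(n-1)}n$ and $\frac{2(n-1)}{n-2}$.
\end{theorem}

\begin{proof}
The first exponent has $q=2$ and is covered by Theorem \ref{thm5}. For the
second, uniqueness is \cite[Theorem 1.1]{HWY}. As in \cite{FPR}, a M\"obius
transformation turns $A$ into the harmonic extension to the unit ball, with
normalized measures. So $M$ acts on spherical harmonics of degree $k$ by
$\frac n{n+2k}$. Since $\kappa=\frac n{n+2}$, we get $\dim\N=n$.

Let $p_j\to p\in\U_n$, let $f_j$ be any normalized ground states for $p_j$,
and let $G_j$ be the density of $\mu_j$. For a probability density $G$ put
$\Phi_G(s)=\log\int(PG^{1/s})^{ns/(n-1)}$. By H\"older's inequality $\Phi_G$
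is convex on $(1,\infty)$. So $\Phi=\sup_G\Phi_G$ is convex and finite, hence
continuous, and $m_j\to m$. The functions $\Phi_{G_j}\le\Phi$ agree with
$\Phi$ at $p_j$, so they are uniformly Lipschitz near $p$. Therefore
$G_j^{1/p}$ is a maximizing sequence for $p$. By (H1) and uniqueness, suitable
translates and dilates of $G_j$ converge to $f^p/m$ in $L^1$. Since $G_j$ and
$f^p/m$ are radial and give mass $\frac12$ to $B_1$, in fact $G_j\to f^p/m$.
Along a subsequence $f_j\to f$ almost everywhere, and $Pf_j\to Pf$ pointwise
because $f_j\le C|\xi|^{-(n-1)/p_j}$. By Scheff\'e's lemma the measures
\eqref{Pi} converge in total variation.

If $p_j\notin\U_n$ for all $j$, Proposition \ref{p24} gives $\psi_j$ as in
\eqref{bad}, and $\|\psi_j-\psi_j^L\|_{L^2(\mu_j)}\le C/L$. Apply \eqref{gap}
on the radial subspace, with $\chi_1=1_{B_1}$, to $\psi_j^L$. For fixed $L$ we
may replace $\mu,\Pi$ by $\mu_j,\Pi_j$ with an error $o(1)$. Letting
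$j\to\infty$ gives $\kappa\le\kappa'+C/L$, which is false for large $L$.
\end{proof}

The last proof follows the strategy of Bianchi and Egnell \cite{BE}, adapted
to $L^p$ norms in \cite{FZ,FPR}. The splitting of the perturbation by size is
as in \cite{DEFFL}.

\begin{proof}[Proof of Theorem \ref{stab}]
By (H1), homogeneity and invariance, it suffices to prove the estimate along a
sequence $h\to f$ in $L^p$, with a constant independent of the sequence.
Choose $\chi_0,\dots,\chi_{n-1}\in C_c^\infty$ with $\int\chi_i\,d\mu=0$ and
$\int\chi_i\phi_k\,d\mu=\delta_{ik}$. The map
$(\lambda,\zeta,h)\mapsto(\int\chi_if^{p-1}h^{\lambda,\zeta})_i$ is $C^1$, and
its derivative in $(\lambda,\zeta)$ at $(1,0,f)$ is invertible. By the implicit
function theorem and a multiplication by a constant we may assume
\[
h=f(1+\psi),\qquad\|\psi\|_{L^p(\mu)}\to0,\qquad
\int\psi\,d\mu=\int\chi_i\psi\,d\mu=0.
\]
Let $R_s(a)=|1+a|^s-1-sa$ and $N=\int R_p(\psi)\,d\mu$, so that $N\to0$. Fix a
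small $\eta>0$ and put $\psi_1=\psi1_{\{|\psi|\le\eta\}}$, $\psi_2=\psi-\psi_1$.
Then
\begin{equation}\label{N}
\frac{p(p-1)}2\|\psi_1\|_2^2\le(1+C\eta)N,\qquad
\|\psi_2\|_s^s\le C_\eta N\quad(1\le s\le p).
\end{equation}
For $|a|\le\eta$, treating $|b|\le\eta$ and $|b|>\eta$ separately gives
\[
R_q(a+b)\le(1+C\eta)\frac{q(q-1)}2a^2+C_\eta\big(|b|^q+|b|^{\min\{2,q\}}\big).
\]
We use this with $a=A\psi_1$ and $b=A\psi_2$. For $1<t\le q$, Proposition
\ref{p21}(a) provides $s\le p$ with $s<t$ and $\|A\psi_2\|_t\le\|\psi_2\|_s$.
Hence $\|A\psi_2\|_t^t=o(N)$. By \eqref{gap} and the conditions on $\psi$,
\[
\|A\psi_1\|_2^2\le\kappa'\|\psi_1\|_2^2+C\|\psi_2\|_1^2
=\kappa'\|\psi_1\|_2^2+o(N).
\]
Consequently
\[
\|1+A\psi\|_q\le1+\frac1q\int R_q(A\psi)\,d\nu
\le1+(1+C\eta)\frac{\kappa'}\kappa\frac Np+o(N),
\]
while $\|1+\psi\|_p=1+N/p+o(N)$. If $\eta$ is small enough, the difference of
the two norms is eventually at least $cN$. Finally \eqref{N} and
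$|\psi_1|\le\eta$ give $N\ge c\|\psi\|_{L^p(\mu)}^{\max\{2,p\}}$.
\end{proof}

\end{document}
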